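\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\numberwithin{equation}{section}
\title{Counting the zeros of extremal functions\\ in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\it Abstract:} A linear functional that involves only the first
$N+1$ Taylor coefficients attains its norm on the Hardy space $H^p$ at a
function with at most $N$ zeros. We consider the open problem of whether
the same is true in the Bergman space $\A^p$. The answer turns out to
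depend on $p$. For $2\le p<+\infty$ the bound holds, and it continues to
hold for every logarithmically subharmonic weight. For $p=1$ it fails, by
a fixed proportion of $N$, and it also fails for all $p$ sufficiently
close to $1$. The positive result rests on an explicit nonnegative
potential with vanishing Cauchy data. It implies that, for such weights,
the derivatives of the Bergman kernel at a point form a Chebyshev system
on the disk.

\section{Introduction}

\noindent{\bf The extremal problem.} Let $\D$ be the unit disk and $\T$
the unit circle. We write $d\Sigma=\pi^{-1}dxdy$ and
$\Delta=\partial\bar\partial$. By a {\sl hyperbolic weight} we mean an
integrable function $\omega:\D\to[0,+\infty)$, not identically zero, such
that $\log\omega$ is subharmonic. The name refers to the sign of the
curvature of the metric $\omega|dz|^2$. For $1\le p<+\infty$, the space
$\A^p_\omega$ consists of the holomorphic functions on $\D$ with
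$$
\|f\|_{p,\omega}^p=\int_\D|f|^p\,\omega\,d\Sigma<+\infty .
$$
For $\omega=1$ we get the usual Bergman space $\A^p$. A {\sl functional of
order at most $N$} is a nonzero functional of the form
$$
L(f)=\sum_{j=0}^Nc_j\,f^{(j)}(0).
$$
We study the problem
\begin{equation}
\text{maximize}\quad\real L(f),\qquad\text{subject to}\quad
\|f\|_{p,\omega}\le1.\tag{EP}
\end{equation}
For $p>1$ there is exactly one solution, by uniform convexity. It has the
least norm among all functions that share its first $N+1$ Taylor
coefficients, so (EP) is a form of the Carath\'eodory--Fej\'er problem.
\medskip

\noindent{\bf The number of zeros.} In $H^p$, the solutions of the
corresponding problem have the classical form
\begin{equation}
f=B\,q^{2/p},\label{eq-hardy}
\end{equation}
where $q$ is a polynomial of degree at most $N$ without zeros in $\D$, and
$B$ is a Blaschke product with at most $N$ factors
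\cite[Chapter 8]{Duren}. Khavinson and Stessin \cite{KS} found a
representation of the same shape in $\A^p$, for $1<p<+\infty$, but their
method does not count the factors of $B$. The problem of controlling this
Blaschke product is a main theme of the survey of B\'en\'eteau and
Khavinson \cite{BK}. Its sharp form is the following question.
\smallskip

{\sl Does the solution of {\rm (EP)} have at most $N$ zeros in $\D$?}
\smallskip

\noindent Zeros are always counted with multiplicity. No smaller bound is
possible, since a multiple of $z^N$ is extremal for $f^{(N)}(0)$ in
$\A^p$. In $\A^2$ the answer is trivially yes, as the solution is a
polynomial of degree at most $N$. For $N=0$ the answer is yes by the
theory of contractive divisors \cite{Hed}, \cite{DKSS}. Further special
cases are solved explicitly in \cite{OS} and \cite{Fer}, and \cite{BK}
treats exponents close to $2$, for a fixed functional, by perturbation. We
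know of no exponent $p\ne2$ for which the question has been decided for
all $N$.
\medskip

\noindent{\bf The passage to a linear problem.} Put $n=N+1$, let $p>1$,
and let $f$ solve (EP). The first variation of the norm gives
\begin{equation}
\int_\D z^n g\,\bar f\,|f|^{p-2}\,\omega\,d\Sigma=0,
\qquad g\in\A^p_\omega.\label{eq-var}
\end{equation}
This is an orthogonality relation for the weight $|f|^{p-2}\omega$, and
that weight is hyperbolic when $p\ge2$. We are thus led to the
$n$-dimensional spaces
$$
\HH_n(\omega)=\A^2_\omega\ominus z^n\A^2_\omega .
$$
If $K_\omega(z,w)$ is the reproducing kernel of $\A^2_\omega$, then
$\HH_n(\omega)$ is spanned by the functions
$\bar\partial_w^{\,j}K_\omega(z,w)|_{w=0}$ with $0\le j<n$. We need to
know that a nonzero element of $\HH_n(\omega)$ has at most $n-1$ zeros.
For $n=1$, this says that the kernel is zero-free. That is known for
hyperbolic weights \cite{HJS}, and Hedenmalm and Perdomo \cite{HP} proved
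it for smooth weights under the weaker assumption that
$\log[\omega/(1-|z|^2)]$ is subharmonic.
\medskip

\noindent{\bf A toy example.} For $p<2$, the weight $|f|^{p-2}$ has
curvature of the wrong sign at the zeros of $f$. To see what may happen,
take $p=1$ and $f=(F')^2$, where $F$ is a polynomial of degree $N+1$ whose
critical points are simple and lie outside $\T\cup\{0\}$. By Lemma
\ref{lem-special} below, a multiple of $f$ is extremal in $\A^1$ for a
functional of order at most $N$, provided that
\begin{equation}
F(a)=F(1/\bar a)\label{eq-special}
\end{equation}
for each critical point $a\in\D$. For instance, with $0<a<1$, we may take
$$
F'(z)=(z-a)\Big(z-\frac{a^2+2}{3a}\Big).
$$
Here $N=2$, and $f$ has two zeros in $\D$. In general, a critical point in
$\D$ gives $f$ two zeros. It uses up one degree of $F'$, and the linear
condition (\ref{eq-special}) normally uses up another. The count then
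agrees with the Hardy space bound. It could be beaten if the conditions
(\ref{eq-special}) became linearly dependent, and we shall find that they
can.
\medskip

\noindent{\bf Statement of the main results.} The first theorem gives the
sharp bound.

\begin{thm}\label{thm-main}
Let $2\le p<+\infty$, let $\omega$ be a hyperbolic weight, and let $L$ be
a functional of order at most $N$. Then the solution of {\rm (EP)} has at
most $N$ zeros in $\D$. The same holds for the function of least norm in
$\A^p_\omega$ with prescribed values $f(0),\dots,f^{(N)}(0)$, not all
zero.
\end{thm}

The case $p=2$ has the following consequence.

\begin{cor}\label{cor-cheb}
Let $\omega$ be a hyperbolic weight and $w\in\D$. For distinct points
$z_1,\dots,z_n\in\D$,
$$
\det\big[\bar\partial_w^{\,j-1}K_\omega(z_i,w)\big]_{i,j=1}^n\ne0 .
$$
In particular, the Bergman representative coordinate
$z\mapsto\bar\partial_wK_\omega(z,w)/K_\omega(z,w)$ is univalent in $\D$.
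\end{cor}

The second theorem shows that the restriction on $p$ cannot be dropped,
even without a weight.

\begin{thm}\label{thm-fail}
There is a positive integer $M$ with the following property. For each
$m=1,2,3,\dots$, there is a functional $L$ of order at most $N=(6M-1)m$
whose extremal function in $\A^1$ is unique and has $N+m$ zeros in $\D$.
Moreover, there is a number $p_m>1$ such that for $1<p<p_m$, the extremal
function for $L$ in $\A^p$ has at least $N+m$ zeros in $\D$.
\end{thm}

We do not decide the question for the remaining exponents $p_1\le p<2$,
and we have not computed $M$ or $p_1$. For related work on weights which
are not hyperbolic, see \cite{HP} and the recent paper \cite{LXY}.
\medskip

\noindent{\bf The potential.} The idea behind Theorem \ref{thm-main} is
the one that Hedenmalm and Perdomo \cite{HP} use to exclude zeros of
$K_\omega$, and which goes back to \cite{Hed} and \cite{DKSS}. Suppose
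that $\Psi\ge0$, and that $\Psi$ and its normal derivative vanish on $\T$.
Then Green's formula gives $\int U\Delta\Psi\,d\Sigma\ge0$ for subharmonic
$U$. When $U$ is built from the weight and the extremal function, with the
unwanted zeros divided out, this contradicts extremality.

In \cite{HP} one zero is removed, and the positivity of $\Psi$ comes from
a weighted biharmonic Green function. We have to remove $n$ zeros at once.
If they all lie on $\T$, we can write down a suitable potential, namely
$\Psi=1-\cos\arg u$ for a rational function $u$. Interior zeros are then
reached by a winding number argument on the polydisk, of a kind familiar
from multidimensional stability tests \cite{DMS}.

\section{Preliminaries}

\noindent{\bf Hyperbolic weights.} We use the standard facts that
logarithmically subharmonic functions are subharmonic, and that their
class is preserved by sums, products, positive powers, mollification, and
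averaging over rotations.

\begin{lemma}\label{lem-eval}
Let $\omega$ be a hyperbolic weight, and let $D$ be a disk with center $z$
and radius $r$, with $\bar D\subset\D$. If $g$ is holomorphic near
$\bar D$, then
$$
|g(z)|^p\le\frac1{r^2}\exp\Big(-\frac1{r^2}\int_D\log\omega\,d\Sigma\Big)
\int_D|g|^p\,\omega\,d\Sigma .
$$
\end{lemma}

\begin{proof}
The number $\log|g(z)|^p$ is at most the mean over $D$ of
$\log(|g|^p\omega)-\log\omega$. Apply Jensen's inequality to the first
term.
\end{proof}

As $\log\omega$ is locally integrable, it follows that $\A^p_\omega$ is a
Banach space, and that its bounded sets are normal families.
\medskip

\noindent{\bf Boundary regularity.} We call a weight {\sl smooth} if it is
positive and $C^\infty$ on $\bar\D$. The regularity of the kernel for such
weights is classical. We include the argument because we need continuity
in a parameter.

\begin{lemma}\label{lem-reg}
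Let $\omega$ be a smooth weight. For $0\le t\le1$ and $j\ge0$, let
$e_{j,t}\in\A^2_{\omega^t}$ represent the functional
$h\mapsto h^{(j)}(0)$. Then $t\mapsto e_{j,t}$ is a continuous map from
$[0,1]$ into $C^k(\bar\D)$, for every $k$.
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty_c(\D)$, equal to $z^j$ times a radial function,
such that $\int h\bar\chi\,d\Sigma=h^{(j)}(0)$ for holomorphic $h$.
Consider the Dirichlet problem
\begin{equation}
\bar\partial(\omega^{-t}\partial v)=\bar\partial(\omega^{-t}\chi)
\quad\text{in }\D,\qquad v=0\quad\text{on }\T.\label{eq-dir}
\end{equation}
After multiplication by $\omega^t$, the operator on the left is
$\Delta-t(\bar\partial\log\omega)\partial$. By Schauder theory
\cite[Chapter 6]{GT}, $\Delta$ is an isomorphism from the functions in
$C^{k+2,1/2}(\bar\D)$ that vanish on $\T$ onto $C^{k,1/2}(\bar\D)$. Our
operator is a compact perturbation of $\Delta$, and it depends
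continuously on $t$. It is injective: a solution of the homogeneous
problem has $\int\omega^{-t}|\partial v|^2d\Sigma=0$, so that $\bar v$ is
holomorphic and hence zero. Thus (\ref{eq-dir}) has a unique solution
$v_t$, which is continuous in $t$ in every $C^k(\bar\D)$.

The function $e=\omega^{-t}(\chi-\partial v_t)$ is holomorphic. Integration
by parts gives $\int h\bar e\,\omega^t\,d\Sigma=h^{(j)}(0)$ for
polynomials $h$, and these are dense. So $e=e_{j,t}$.
\end{proof}

\noindent{\bf A positive potential.} The next lemma is the key step.

\begin{lemma}\label{lem-pot}
Let $\xi_1,\dots,\xi_n\in\T$, with $n\ge1$ and repetitions allowed, and
put
$$
P(z)=\prod_{j=1}^n(z-\xi_j),\qquad P^*(z)=\prod_{j=1}^n(1-\bar\xi_jz).
$$
Let $\nu\in C^\infty(\bar\D)$ be a hyperbolic weight, possibly with zeros.
Then
$$
\real\int_\D\frac{z^n\,\overline{P(z)}}{P^*(z)}\,\nu(z)\,d\Sigma(z)>0 .
$$
\end{lemma}

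\begin{proof}
We introduce the rational functions
$$
u(z)=\frac{z^n}{P(z)P^*(z)},\qquad
\varphi(z)=\frac{z\,u'(z)}{u(z)}=\sum_{j=1}^n\frac{\xi_j+z}{\xi_j-z}.
$$
Since $\real\varphi>0$ in $\D$, the zeros of $\varphi$ in $\bar\D$ lie on
$\T$ and are simple. Let $E$ be the finite set consisting of these zeros,
the points $\xi_j$, and the origin. On $\bar\D\setminus E$, let
$\theta=\arg u$, which is locally a harmonic function, and define
$$
\Psi=1-\cos\theta,\qquad U=\frac{4\,|z|^{n+2}\,\nu}{|\varphi|^2}.
$$
Both functions are single-valued and $C^\infty$ on $\bar\D\setminus E$,
and $\Psi\ge0$. As $\varphi$ is zero-free in $\D$, the function $U$ is
logarithmically subharmonic there, so $\Delta U\ge0$. On $\T\setminus E$
we have $u=|P|^{-2}>0$, and therefore
\begin{equation}
\Psi=0,\qquad\nabla\Psi=0\qquad\text{on }\T\setminus E.\label{eq-cauchy}
\end{equation}
Next, $\partial\theta=\varphi/(2iz)$, so that
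$$
\Delta\Psi=|\partial\theta|^2\cos\theta
=\frac{|\varphi|^2}{4|z|^2}\,\cos\theta .
$$
The function $z^n\bar P/P^*=|P|^2u$ has argument $\theta$. Its modulus is
$|z|^n$, because $|P|=|P^*|$ everywhere. It follows that
\begin{equation}
U\,\Delta\Psi=\nu\,\real\frac{z^n\bar P}{P^*}.\label{eq-ident}
\end{equation}

Let $\D_r$ be $\D$ with the closed disks of radius $r$ about the points of
$E$ removed. We apply Green's formula on $\D_r$. By (\ref{eq-cauchy}),
only the small circles and arcs contribute boundary terms. At distance $r$
from the origin or from a point $\xi_j$,
$$
U=O(r^2),\quad\nabla U=O(r),\quad\Psi=O(1),\quad\nabla\Psi=O(r^{-1}).
$$
At a zero of $\varphi$ on $\T$, we have $u>0$ and $u'=0$. At distance $r$
from it, $\theta=O(r^2)$ and $\nabla\theta=O(r)$, and hence
$$
U=O(r^{-2}),\quad\nabla U=O(r^{-3}),\quad\Psi=O(r^4),\quad
\nabla\Psi=O(r^3).
$$
In both cases the boundary terms are $O(r^2)$. We let $r\to0$, using
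(\ref{eq-ident}) and monotone convergence, and obtain
$$
\real\int_\D\frac{z^n\bar P}{P^*}\,\nu\,d\Sigma
=\int_{\D\setminus\{0\}}\Psi\,\Delta U\,d\Sigma\ge0 .
$$
Suppose that equality holds. Since $u$ is not constant, $\Psi>0$ almost
everywhere, so $U$ is harmonic in $\D\setminus\{0\}$. Being continuous, it
is harmonic in $\D$. But $U\ge0$ and $U(0)=0$, so $U$ vanishes
identically. This is impossible, as $\nu$ does not.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}

We treat in turn boundary zeros, interior zeros, and weights which are not
smooth.

Let $\omega$ be a smooth hyperbolic weight. Then so is $\omega^t$, for
$0\le t\le1$, and $e_{0,t},\dots,e_{n-1,t}$ is a basis for
$\HH_n(\omega^t)$. If $g$ is holomorphic in $\D$ and $C^\infty$ on
$\bar\D$, we write $g[z_1,\dots,z_i]$ for its divided difference. By the
Hermite--Genocchi formula, this is an integral of $g^{(i-1)}$ over convex
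combinations of $z_1,\dots,z_i$. So it is $C^\infty$ on $\bar\D^i$, and
holomorphic on $\D$ in each variable when the others are fixed in
$\bar\D$. Put
$$
J_t(z_1,\dots,z_n)=
\det\big(e_{j-1,t}[z_1,\dots,z_i]\big)_{i,j=1}^n .
$$
By Lemma \ref{lem-reg}, this function is continuous on
$[0,1]\times\bar\D^n$. By Newton's interpolation formula, it vanishes
precisely when some nonzero $g\in\HH_n(\omega^t)$ factors as
\begin{equation}
g(z)=(z-z_1)\cdots(z-z_n)\,g_1(z),\label{eq-fact}
\end{equation}
with $g_1$ holomorphic in $\D$ and $C^\infty$ on $\bar\D$.

\begin{prop}\label{prop-bdry}
For $0\le t\le1$, the function $J_t$ has no zeros on $\T^n$.
\end{prop}

\begin{proof}
Otherwise we have $g=Pg_1$ as in (\ref{eq-fact}), with all zeros of $P$ on
$\T$. Put $\nu=|g_1|^2\omega^t$. For $0<r<1$, the function $g$ is
orthogonal to $z^ng_1(z)/P^*(rz)$, that is,
$$
\int_\D\frac{z^n\,\overline{P(z)}}{P^*(rz)}\,\nu(z)\,d\Sigma(z)=0 .
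$$
Since $|1-a|\le2|1-ra|$ for $a\in\D$, we have $|P(z)|\le2^n|P^*(rz)|$. By
dominated convergence, the integral vanishes for $r=1$ as well. This
contradicts Lemma \ref{lem-pot}.
\end{proof}

\begin{prop}\label{prop-int}
If $\omega$ is a smooth hyperbolic weight, then a nonzero function in
$\HH_n(\omega)$ has at most $n-1$ zeros in $\D$.
\end{prop}

\begin{proof}
We show by induction on $i$ that $J_t\ne0$ on $\bar\D^{\,i}\times\T^{n-i}$
for all $t\in[0,1]$. The case $i=0$ is Proposition \ref{prop-bdry}.
Suppose that the claim holds for $i-1$. Fix $z_1,\dots,z_{i-1}\in\bar\D$
and $z_{i+1},\dots,z_n\in\T$, and regard $J_t$ as a function of $z_i$. It
belongs to the disk algebra, varies continuously with $t$, and has no
zeros on $\T$. Its winding number along $\T$ is therefore independent of
$t$. Since $e_{j,0}=(j+1)!\,z^j$, the matrix defining $J_0$ is triangular,
and $J_0$ is a nonzero constant. The winding number is thus zero, and the
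argument principle gives the claim for $i$. The case $i=n$, $t=1$, is the
assertion of the proposition.
\end{proof}

We now remove the smoothness assumption. Some care is required, as the
polynomials need not be dense in a weighted Bergman space. We get around
this by averaging the weight; a similar device is used in \cite{HJS}.

\begin{prop}\label{prop-rough}
Let $\nu$ be a hyperbolic weight, and let $P$ be a polynomial of degree
$n\ge1$ with all its zeros in $\D$. Then there is a polynomial $h$ such
that
$$
\int_\D z^nh\,\bar P\,\nu\,d\Sigma\ne0 .
$$
\end{prop}

\begin{proof}
By the {\sl jet} of a function we mean the vector of its first $n$ Taylor
coefficients at the origin.

We first show that if $\mu$ is any hyperbolic weight and $g$ is the
function of least norm in $\A^2_\mu$ with a given jet $a\ne0$, then $g$
has at most $n-1$ zeros. Let $r_j$ increase to $1$. On $r_j\bar\D$, let
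$\mu_j$ be a radial mollification of $\mu$ plus a positive constant. Then
$\mu_j$ is smooth and logarithmically subharmonic, and $\mu_j\ge\mu$. If
the radius of mollification and the constant are small enough, then
$$
\int_{r_j\D}|g|^2\mu_j\,d\Sigma\le\|g\|_{2,\mu}^2+\frac1j .
$$
Let $g_j$ be the holomorphic function on $r_j\D$ with jet $a$ and least
norm for the weight $\mu_j$. By Proposition \ref{prop-int} and a dilation,
it has at most $n-1$ zeros. Also,
$\int_{r_j\D}|g_j|^2\mu\,d\Sigma\le\|g\|_{2,\mu}^2+1/j$. By Lemma
\ref{lem-eval} and Fatou's lemma, a subsequence converges locally
uniformly to a function with jet $a$ and norm at most $\|g\|_{2,\mu}$.
This function must be $g$, and Hurwitz's theorem gives the claim.

Now suppose that the proposition fails. For $b\in\C^n$, let $Q(b)$ be the
infimum of $\|g\|^2_{2,\nu}$ over the {\sl polynomials} $g$ with jet $b$.
This is the square of a seminorm on $\C^n$, so it is continuous. Let $a$
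be the jet of $P$. Our assumption means that $Q(a)=\|P\|_{2,\nu}^2$; in
particular, $a\ne0$. For $0<\rho<1$, let $\lambda_\rho$ be the harmonic
measure on $\T$ for the point $\rho$, and consider the hyperbolic weight
$$
\nu_\rho(z)=\int_\T\nu(\zeta z)\,d\lambda_\rho(\zeta).
$$
Let $g_\rho$ be the function of least norm in $\A^2_{\nu_\rho}$ with jet
$a$. By the first part, it has at most $n-1$ zeros.

The Poisson kernel is bounded above and below, so $\nu_\rho$ is comparable
to a radial weight. The Taylor polynomials of $g_\rho$ therefore converge
to $g_\rho$ in norm. For every polynomial $g$ with jet
$a=(a_0,\dots,a_{n-1})$,
$$
\|g\|^2_{2,\nu_\rho}=\int_\T\|g(\bar\zeta\,\cdot)\|_{2,\nu}^2\,
d\lambda_\rho(\zeta)\ge
\int_\T Q\big(a_0,\bar\zeta a_1,\dots,\bar\zeta^{\,n-1}a_{n-1}\big)\,
d\lambda_\rho(\zeta),
$$
and so the same lower bound holds for $g_\rho$. As $\rho\to1$, the right
side tends to $Q(a)=\|P\|^2_{2,\nu}$, and so does $\|P\|^2_{2,\nu_\rho}$.
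Since $P-g_\rho$ is orthogonal to $g_\rho$, we find that
$$
\|P-g_\rho\|^2_{2,\nu_\rho}
=\|P\|^2_{2,\nu_\rho}-\|g_\rho\|^2_{2,\nu_\rho}\longrightarrow0 .
$$
We have $\log\nu_\rho(z)\ge\int\log\nu(\zeta z)\,d\lambda_\rho(\zeta)$, so
the constants in Lemma \ref{lem-eval} are locally bounded uniformly in
$\rho$. Hence $g_\rho\to P$ locally uniformly. As $P$ has $n$ zeros in
$\D$, this contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In both problems, the solution $f$ is nonzero and satisfies
(\ref{eq-var}) with $n=N+1$. Suppose that $f$ has at least $n$ zeros, and
let $P$ be the monic polynomial formed from $n$ of them. Then
$f/P\in\A^p_\omega$. Because $p\ge2$, the function
$$
\nu=|f/P|^2\,|f|^{p-2}\,\omega
$$
is a hyperbolic weight. If we take $g=hf/P$ in (\ref{eq-var}), we get
$\int z^nh\bar P\nu\,d\Sigma=0$ for every polynomial $h$. This contradicts
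Proposition \ref{prop-rough}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cheb}]
For an automorphism $\phi$ of $\D$, the function
$K_\omega(\phi(z),\phi(w))$ is the kernel for the hyperbolic weight
$|\phi'|^2\,\omega\circ\phi$. So we may assume that $w=0$. If the
determinant vanishes, then a nonzero function in $\HH_n(\omega)$ has $n$
zeros. Such a function has the least norm for its jet, which contradicts
Theorem \ref{thm-main}. The last assertion follows from the cases $n=1$
and $n=2$.
\end{proof}

\section{The proof of Theorem \ref{thm-fail}}

\noindent{\bf Squares of polynomials.} We begin by justifying the toy
example, allowing now for multiple critical points. Points that satisfy
(\ref{eq-special}) are known as special points in the theory of quadrature
domains \cite{Gus}.

\begin{lemma}\label{lem-special}
Let $F$ be a polynomial of degree $N+1$ such that $F'$ has no zeros on
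$\T\cup\{0\}$. Suppose that whenever $a\in\D$ is a zero of $F'$ of
multiplicity $k$, the function $F-F(a)$ vanishes to order at least $k$ at
$1/\bar a$. Put $f=(F')^2$. Then
$$
L(g)=\int_\D g\,\frac{\bar f}{|f|}\,d\Sigma,\qquad g\in\A^1,
$$
is a functional of order at most $N$, and $f/\|f\|_1$ is its unique
extremal function in $\A^1$. The extremal functions $f_p$ for $L$ in
$\A^p$ converge locally uniformly to $f/\|f\|_1$ as $p\to1^+$.
\end{lemma}

\begin{proof}
The function $F^\sharp(z)=\overline{F(1/\bar z)}$ is holomorphic apart
from a pole of order $N+1$ at the origin. For $j>N$, put
$$
V=z^j\,\frac{\bar F-F^\sharp}{F'} .
$$
Near a zero $a\in\D$ of $F'$, the quotient $(\bar F-\overline{F(a)})/F'$
is Lipschitz continuous, while $(F^\sharp-\overline{F(a)})/F'$ is
holomorphic by assumption. So $V$ is Lipschitz continuous on $\bar\D$. It
vanishes on $\T$, and
$\bar\partial V=z^j\,\overline{F'}/F'=z^j\bar f/|f|$ almost everywhere. By
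Stokes' theorem, $L(z^j)=0$. The polynomials are dense in $\A^1$, and
$L(f)=\|f\|_1>0$, so $L$ is a functional of order at most $N$.

Clearly $L$ has norm $1$ on $\A^1$. If $\|g\|_1\le1$ and
$\real L(g)\ge1$, then $g\bar f\ge0$ almost everywhere. The meromorphic
function $g/f$ is then constant, and $g=f/\|f\|_1$.

Finally, $\|f_p\|_1\le\|f_p\|_p=1$, and
$\real L(f_p)\ge\|f\|_1/\|f\|_p\to1$ as $p\to1^+$. So the functions $f_p$
form a normal family, and every limit function $g$ has $\|g\|_1\le1$ and
$\real L(g)\ge1$.
\end{proof}

We construct such polynomials by first solving a model problem in the
half-plane $\real x>0$, where the reflection is $x^*=-\bar x$.
\medskip

\noindent{\bf The choice of the points.} For small $\delta>0$ and real $c$
close to $\frac18$, consider the even polynomial
$$
W(x)=(1-x^2)^3+3\delta^2(1-x^2)-c .
$$
By comparison with the case $\delta=0$, $c=\frac18$, its six zeros are
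simple, and three of them lie in the right half-plane. These are a real
zero $b_0\in(0,1)$, a zero $b_1$ in the open first quadrant, and
$b_2=\bar b_1$. The other three are $b_0^*,b_1^*,b_2^*$. Put
$$
P(x)=(x-b_0)(x-b_1)(x-b_2).
$$
For a real polynomial $q$ of degree at most $2$ and a positive integer
$M$, let
\begin{equation}
G=W^{M-1}P\,q,\qquad I_i(q)=\int_{b_i^*}^{b_i}G(x)\,dx,\qquad i=0,1,2.
\label{eq-periods}
\end{equation}
Then $I_0$ is real and $I_2=\bar I_1$. So $q\mapsto(I_0,I_1)$ is a real
linear map from $\R^3$ to $\R\times\C$. We denote its determinant by
$D_M(c)$, and we call a nonzero $q$ in its kernel a {\sl null vector}.

\begin{prop}\label{prop-model}
There are $\delta>0$, $M$, and a compact interval $[c_-,c_+]$, such that
$D_M(c_-)$ and $D_M(c_+)$ have opposite signs, and such that for each
$c\in[c_-,c_+]$, every null vector has two distinct negative zeros.
\end{prop}

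\begin{proof}
{\sl Step 1: a path through a saddle point.} The point
$\sigma=\sqrt{1+i\delta}$ lies in the open first quadrant. It is a simple
critical point of $W$, with critical value
$$
v=W(\sigma)=-c-2i\delta^3 .
$$
The critical values of $W$ are $v$, $\bar v$, and $W(0)>0$,so $v$ is the only one on the segment $[0,v]$. The equation
$$
W(x(y))=v\,(1-y^2),\qquad x(0)=\sigma,\qquad-1\le y\le1,
$$
therefore defines an analytic arc $\gamma$, depending analytically on $c$,
with $x'(0)\ne0$. Since $W$ is real on both coordinate axes, the open arc
stays in the open first quadrant. Its endpoints are zeros of $W$. They are
distinct, because the half-open segment $[0,v)$ has only one lift starting
from each zero. So we may orient $\gamma$ to run from $b_0$ to $b_1$. As
$G$ has real coefficients,
\begin{equation}
I_1-I_0=\int_\gamma G(x)\,dx+\overline{\int_\gamma G(-x)\,dx}.
\label{eq-diff}
\end{equation}

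{\sl Step 2: the limit system.} Keep $\delta$ fixed, put
$c=\frac18+\tau/M$, and let $M\to+\infty$. The limits below are uniform
for $\tau$ in compact sets, and in them $P$ is evaluated at $c=\frac18$.

On $[-b_0,b_0]$, the function $W$ is nonnegative and attains its maximum
only at $0$. Hence $I_0(q)$, divided by a positive number independent of
$q$, tends to $P(0)q(0)$.

For a polynomial $h$,
$$
\int_\gamma W^{M-1}h\,dx
=v^{M-1}\int_{-1}^1(1-y^2)^{M-1}h(x(y))\,x'(y)\,dy,
$$
and the measures $(1-y^2)^{M-1}dy$, once normalized, converge to the point
mass at $0$. The derivative $\kappa$ of $\arg v$ with respect to $c$, at
$c=\frac18$, equals $\imag v/|v|^2$, which is not zero. Along a suitable
subsequence of integers $M$, the argument of $v^{M-1}x'(0)$ therefore
converges modulo $2\pi$ to $\alpha=\alpha_0+\kappa\tau$, for some constant
$\alpha_0$. From now on, $M$ belongs to this subsequence. We recall that
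$W$ is even. By (\ref{eq-diff}), $I_1-I_0$, divided by a positive number
independent of $q$, tends to
\begin{equation}
e^{i\alpha}P(\sigma)q(\sigma)+e^{-i\alpha}P(\sigma^*)q(\sigma^*).
\label{eq-limit}
\end{equation}

{\sl Step 3: the limit system degenerates.} The equation $P(0)q(0)=0$
means that $q(x)=x(q_1+q_2x)$. For such $q$, the expression
(\ref{eq-limit}) is a nonzero complex multiple of
\begin{equation}
(1-\zeta)\,q_1+(\sigma^*-\zeta\sigma)\,q_2,\qquad
\zeta=-e^{2i\alpha}\,\frac{\sigma P(\sigma)}{\sigma^*P(\sigma^*)}.
\label{eq-zeta}
\end{equation}
As $\tau$ varies, $\zeta$ moves at constant nonzero speed around the
circle of radius $r=|P(\sigma)/P(\sigma^*)|$. Up to a factor of fixed
sign, the determinant of the limit system is
$$
\imag\big[(1-\bar\zeta)(\sigma^*-\zeta\sigma)\big]
=(1+r^2)\imag\sigma-2\imag(\zeta\sigma).
$$
As $\delta\to0$, we have $\sigma\to1$, and $r$ tends to
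$r_0=\prod_i|1-b_i|/|1+b_i|$, computed for $\delta=0$. Note that
$0<r_0<1$. For small $\delta$, the determinant thus has a simple zero
$\tau_0$, at which the value of $\zeta$ tends to $r_0$ as $\delta\to0$. By
(\ref{eq-zeta}), the kernel of the limit system at $\tau_0$ is spanned by
$x(x-\beta)$, where the real number $\beta$ satisfies
$$
\beta=\frac{\sigma^*-\zeta\sigma}{1-\zeta}\longrightarrow
-\frac{1+r_0}{1-r_0}\qquad\text{as }\delta\to0 .
$$
We now fix $\delta$ so small that $\beta<-1$.

Choose $\tau_-<\tau_0<\tau_+$ so that the limit determinant has no other
zero in $[\tau_-,\tau_+]$, and put $c_\pm=\frac18+\tau_\pm/M$. For large
$M$, the numbers $D_M(c_\pm)$ have opposite signs. Moreover, any limit of
unit null vectors with $c\in[c_-,c_+]$, as $M\to+\infty$, is a multiple of
$x(x-\beta)$. We may therefore fix $M$ so large that all null vectors with
$c\in[c_-,c_+]$ are multiples of polynomials
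$$
(x-\beta_0)(x-\beta_1),\qquad\beta_1<-1<\beta_0 .
$$

{\sl Step 4: the sign of $\beta_0$.} The equation $I_0=0$ says that
$\beta_0$ is the center of mass of the positive density
$$
\varrho(x)=W(x)^{M-1}(b_0-x)\,|x-b_1|^2\,(x-\beta_1),\qquad-b_0<x<b_0 .
$$
Since $\real b_1>0$ and $|\beta_1|>b_0$, we have, for $0<x<b_0$,
$$
\frac{\varrho(x)}{\varrho(-x)}=\frac{b_0-x}{b_0+x}\cdot
\frac{|\beta_1|+x}{|\beta_1|-x}\cdot\frac{|x-b_1|^2}{|x+b_1|^2}<1 .
$$
Hence $\beta_0<0$.
\end{proof}

\noindent{\bf The return to the disk.} Fix $\delta$, $M$, and $[c_-,c_+]$
as in Proposition \ref{prop-model}, and let $m\ge1$. For small
$\varepsilon>0$, we use the substitution $z^m=1-\varepsilon x$. The points
$a_i=1-\varepsilon b_i$ lie in $\D\setminus\{0\}$, and
$$
\frac1{\bar a_i}=1-\varepsilon\,b^*_{i,\varepsilon},\qquad
b^*_{i,\varepsilon}=\frac{-\bar b_i}{1-\varepsilon\bar b_i}.
$$
In place of (\ref{eq-periods}), we consider
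\begin{gather*}
G_\varepsilon(x)=(-1)^{M-1}q(x)\prod_{i=0}^2(x-b_i)^M
(x-b^*_{i,\varepsilon})^{M-1},\\
I_{i,\varepsilon}(q)=\int_{b^*_{i,\varepsilon}}^{b_i}
G_\varepsilon(x)\,(1-\varepsilon x)^{\frac1m-1}\,dx,
\end{gather*}
with integration along segments and the principal branch of the power.
Again $I_{0,\varepsilon}$ is real and
$I_{2,\varepsilon}=\bar I_{1,\varepsilon}$. As $\varepsilon\to0$, these
linear forms converge to $I_i$, uniformly for $c\in[c_-,c_+]$. For small
$\varepsilon$, their determinant has opposite signs at $c_-$ and $c_+$, so
it vanishes at some $c$ in between. For this $c$, we pick a unit vector
$q$ with $I_{i,\varepsilon}(q)=0$ for $i=0,1,2$. Every limit of such
vectors, as $\varepsilon\to0$, is a null vector in the sense of
Proposition \ref{prop-model}. We may thus fix $\varepsilon$ so small that
$q$ has two distinct negative zeros.

Now define
$$
F(z)=\int_0^zG_\varepsilon\Big(\frac{1-s^m}{\varepsilon}\Big)\,ds .
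$$
As $G_\varepsilon$ has degree $6M-1$, the polynomial $F$ has degree $N+1$,
where $N=(6M-1)m$. The zeros of $q$ correspond to points with $z^m>1$. So
the zeros of $F'$ in $\bar\D$ are precisely the $m$-th roots of
$a_0,a_1,a_2$, each with multiplicity $M$. At their reflections in $\T$,
the function $F'$ vanishes to order at least $M-1$.

If $a$ is the principal $m$-th root of $a_i$, a change of variables gives
$$
F(a)-F(1/\bar a)=-\frac{\varepsilon}{m}\,I_{i,\varepsilon}(q)=0 .
$$
The same then holds for the other roots, because $F(\eta z)=\eta F(z)$
whenever $\eta^m=1$. Hence $F$ satisfies the assumptions of Lemma
\ref{lem-special}. The extremal function $(F')^2/\|(F')^2\|_1$ has
$$
2M\cdot3m=N+m
$$
zeros in $\D$. By the last part of the lemma and Hurwitz's theorem, $f_p$
has at least $N+m$ zeros in $\D$ when $p$ is close enough to $1$. This
proves Theorem \ref{thm-fail}.\hfill$\square$

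\end{document}
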